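\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Triangle-Free Equimatchable Graphs and the Pentagonal Prism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is equimatchable when no two of its maximal matchings differ in size. B\"uy\"uk\c{c}olak, G\"oz\"upek and \"Ozkan \cite{BGO} described the connected non-bipartite triangle-free equimatchable graphs by a list consisting of $C_5$, $C_7$ and thirteen families. We give a short, self-contained proof of this classification in a corrected form. The correction is necessary: the list contains graphs that are not equimatchable and omits some that are. We show that the neighbors of a vertex on a shortest odd cycle determine all of its adjacencies. The graph is therefore a blow-up of the pentagonal prism, and two families suffice. Linear time recognition follows as before.
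\end{abstract}

\section{Introduction}

A graph is \emph{equimatchable} if all of its maximal matchings are maximum. These graphs go back to work of Gr\"unbaum \cite{Grunbaum}, Lewin \cite{Lewin} and Meng \cite{Meng} from 1974. Lesk et al.\ \cite{Lesk} analyzed them through the Gallai--Edmonds decomposition and gave a criterion for the bipartite ones.

Several subclasses have since been described. Sumner \cite{Sumner} determined the equimatchable graphs with a perfect matching. Favaron \cite{Favaron} treated the factor-critical ones of connectivity one or two, and Eiben and Kotrb\v{c}\'{\i}k \cite{EK} described what is left of a $2$-connected factor-critical one after a vertex is isolated by a minimal matching. Dibek et al.\ \cite{Dibek} proved that a connected equimatchable graph with an induced odd cycle of length at least five is factor-critical, and that this cycle has length five or seven. The cycles $C_5$ and $C_7$ are the only connected non-bipartite equimatchable graphs of girth at least five (Frendrup et al.\ \cite{Frendrup}), and the only ones that are regular and triangle-free (Akbari et al.\ \cite{Akbari}).

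B\"uy\"uk\c{c}olak, G\"oz\"upek and \"Ozkan \cite{BGO} considered all triangle-free graphs. Their main theorem states that a connected triangle-free equimatchable graph is bipartite, or is $C_5$ or $C_7$, or lies in one of thirteen families of blow-ups of an $11$-vertex graph, and that all members of these families are equimatchable. Their proof is the only one we know. It uses the results of \cite{Dibek,EK,Favaron,Frendrup,Sumner}, determines the subgraphs induced by an odd cycle and one or two further edges, derives six families, and merges them in pairs to obtain seven more. The check that the listed graphs are equimatchable is left to the reader.

In this paper we prove both directions of the classification from the definitions alone (Theorem~\ref{main}). Our statement has the same hypotheses and is equally explicit, but it cannot be identical to that of \cite{BGO}, which fails in both directions. Four of the thirteen families contain no equimatchable graph, a fifth needs an extra condition, and some equimatchable graphs are missing. Remark~\ref{compare} gives counterexamples and accounts for every family. We refer throughout to the arXiv version of \cite{BGO}; the same list is reproduced in \cite{AKR}.

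We take from \cite{BGO} the plan of deleting an odd cycle to leave balanced complete bipartite graphs, the exchange behind Lemma~\ref{cycle}(a), and the description of the answer by vertex multiplicities. The simplification comes from choosing a \emph{shortest} odd cycle and proving at the outset that vertices with the same neighbors on it are twins (Lemmas~\ref{twins} and~\ref{outer}). After that, it only remains to inspect one graph on ten vertices.

Section~2 contains notation and two elementary lemmas. Section~3 reduces the problem to blow-ups of the prism and of $C_7$, and Section~4 finds the multiplicities. Section~5 states the main theorem, compares it with \cite{BGO}, and gives the recognition algorithm. Section~6 closes with two questions.

\section{Preliminaries}

Graphs are finite and simple. We write $x\sim y$ if $x$ and $y$ are adjacent, $N(x)$ for the set of neighbors of $x$, and $G-H$ for the graph obtained from $G$ by deleting the vertices of $H$. A vertex or set $X$ is \emph{complete} to a set $Y$ if all edges between them are present. A matching \emph{saturates} the ends of its edges and \emph{exposes} the other vertices. It is maximal exactly when the exposed vertices are independent. In an equimatchable graph all maximal matchings expose the same number of vertices, and no matching exposes fewer.

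Vertices $x,y$ with $N(x)=N(y)$ are \emph{twins}. A \emph{blow-up} of a graph $F$ has an independent set, possibly empty, for each vertex of $F$, called the \emph{class} of that vertex. Classes of adjacent vertices are complete to each other, and there are no other edges.

The \emph{pentagonal prism} $\Pi$ consists of two cycles $v_1v_2v_3v_4v_5$ and $w_1w_2w_3w_4w_5$ and the five \emph{spokes} $v_iw_i$ (Figure~\ref{prism}). We write $\Pi(a_1,\dots,a_5;\,b_1,\dots,b_5)$ for the blow-up in which the class $V_i$ of $v_i$ has size $a_i$ and the class $W_i$ of $w_i$ has size $b_i$. Note that $\Pi$ is triangle-free and that $v_1v_2v_3w_3w_4w_5v_5$ is an induced $7$-cycle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1.5pt,font=\small}]
\foreach \i/\ang in {1/234,2/306,3/18,4/90,5/162}{
  \node (v\i) at (\ang:1) {$v_{\i}$};
  \node (w\i) at (\ang:2.1) {$w_{\i}$};
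  \draw[thick] (v\i)--(w\i);
}
\draw[thick] (v1)--(v2)--(v3)--(v4)--(v5)--(v1);
\draw[thick] (w1)--(w2)--(w3)--(w4)--(w5)--(w1);
\end{tikzpicture}
\caption{The pentagonal prism $\Pi$.}\label{prism}
\end{figure}

The first lemma is the triangle-free case of Sumner's theorem \cite{Sumner}, and the second is standard. We include the proofs.

\begin{lemma}\label{sumner}
If every maximal matching of a triangle-free graph is perfect, then each component is isomorphic to $K_{n,n}$ for some $n\ge1$.
\end{lemma}
\begin{proof}
Given a path $x_1x_2x_3x_4$, extend $\{x_1x_2,x_3x_4\}$ to a perfect matching and replace these two edges by $x_2x_3$. The result exposes only $x_1,x_4$ and cannot be maximal, so $x_1\sim x_4$. As there is no triangle, a walk of length three that is not a path also has adjacent ends. By induction, every walk of odd length has adjacent ends. So there is no odd cycle, and each component is complete bipartite. Its sides have equal size because it has a perfect matching.
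\end{proof}

\begin{lemma}\label{shortest}
Let $C$ be a shortest odd cycle of a triangle-free graph. Then $C$ is induced, and a vertex outside $C$ has at most two neighbors on $C$. If it has two, they are at distance two on $C$.
\end{lemma}
\begin{proof}
Let $k\ge5$ be the length of $C$. A chord would give a shorter odd cycle. Two neighbors of a vertex $x\notin C$ divide $C$ into two arcs. The arc of odd length forms an odd cycle with $x$, so it has length $k-2$, and the other arc has length two. Three vertices of $C$ cannot be pairwise at distance two, since $k\neq6$.
\end{proof}

\section{Structure Around a Shortest Odd Cycle}

In this section $G$ is a connected non-bipartite triangle-free equimatchable graph, and $C=c_1c_2\dots c_k$ is any shortest odd cycle of $G$, with indices modulo $k$.

\begin{lemma}\label{cycle}
The following hold.
\begin{enumerate}
\item[(a)] If $xy$ is an edge of $G-C$ and $x\sim c_i$, then $y\sim c_{i-1}$ or $y\sim c_{i+1}$.
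\item[(b)] Every vertex of $G-C$ has a neighbor on $C$.
\item[(c)] Every maximal matching of $G-C$ is perfect, and every maximal matching of $G$ exposes exactly one vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_i$ and $B_i$ be the perfect matchings of the paths $C-c_i$ and $C-\{c_{i-1},c_i,c_{i+1}\}$, respectively. Let $M$ be any maximal matching of $G-C$, and let $Z$ be the independent set that it exposes in $G-C$. We first show that no edge joins $Z$ to $C$.

Suppose that $z\sim c_j$ with $z\in Z$. Then $M\cup A_j\cup\{zc_j\}$ is maximal in $G$ and exposes $|Z|-1$ vertices. Each $M\cup A_i$ exposes $Z\cup\{c_i\}$ and so is not maximal. Hence each $c_i$ has a neighbor $z_i\in Z$, and $z_i\ne z_{i+1}$ because $G$ is triangle-free. If $z_{i-1}=z_{i+1}$ for all $i$, then all the $z_i$ would coincide, as $k$ is odd. So $z_{i-1},z_i,z_{i+1}$ are distinct for some $i$. Matching them to $c_{i-1},c_i,c_{i+1}$ and adding $M\cup B_i$ exposes only $|Z|-3$ vertices, a contradiction.

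It follows that $M\cup A_1$ is maximal, so every maximal matching of $G$ exposes $|Z|+1$ vertices.

For (a), choose $M$ to contain $xy$, and put $M'=(M\setminus\{xy\})\cup\{xc_i\}$. The vertex $y$ has no neighbor $z\in Z$, since $M'\cup A_i\cup\{yz\}$ would expose only $|Z|-1$ vertices. The matching $M'\cup B_i$ exposes the $|Z|+3$ vertices of $Z\cup\{y,c_{i-1},c_{i+1}\}$, so this set contains an edge. The only candidates are $yc_{i-1}$ and $yc_{i+1}$.

As $G$ is connected, each component of $G-C$ contains a vertex with a neighbor on $C$. By (a), this property spreads through the component, which proves (b). Thus $Z=\emptyset$ for every choice of $M$, which proves (c).
\end{proof}

We now sort the vertices of $G$ by their neighbors on $C$. Put
\[
V_i=\{x: N(x)\cap V(C)=\{c_{i-1},c_{i+1}\}\},\qquad
W_i=\{x: N(x)\cap V(C)=\{c_i\}\}.
\]
By Lemmas~\ref{shortest} and~\ref{cycle}(b), these sets partition $V(G)$, and $c_i\in V_i$.

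\begin{lemma}\label{twins}
Every vertex of $V_i\setminus\{c_i\}$ is a twin of $c_i$.
\end{lemma}
\begin{proof}
Let $x\in V_i\setminus\{c_i\}$, and suppose that $y\in N(x)\setminus N(c_i)$. Then $y\notin C$. Since $x$ is adjacent to $c_{i-1}$ and $c_{i+1}$, Lemma~\ref{cycle}(a) gives $y\sim c_{i-2}$ and $y\sim c_{i+2}$. Replacing $c_{i-1},c_i,c_{i+1}$ by $y$ turns $C$ into a shorter odd cycle, which is impossible. So $N(x)\subseteq N(c_i)$. Replacing $c_i$ by $x$ turns $C$ into another shortest odd cycle, and the same argument for that cycle gives $N(c_i)\subseteq N(x)$.
\end{proof}

\begin{lemma}\label{outer}
For every $i$, the set $W_i$ is complete to $W_{i+1}$.
\end{lemma}
\begin{proof}
By symmetry, suppose that $x\in W_2$ and $y\in W_3$ are nonadjacent. Let $M$ be a perfect matching of $G-C$, with $xx',yy'\in M$. By Lemma~\ref{cycle}(a), $x'$ is adjacent to $c_1$ or $c_3$, and $y'$ is adjacent to $c_2$ or $c_4$. So one of
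\[
\{x'c_3,\,y'c_2\},\quad \{x'c_3,\,y'c_4,\,c_1c_2\},\quad
\{x'c_1,\,y'c_2,\,c_3c_4\},\quad \{x'c_1,\,y'c_4,\,c_2c_3\}
\]
is a matching of $G$. Together with $M\setminus\{xx',yy'\}$, it saturates $c_2$, $c_3$ and all of $G-C$ except $x$ and $y$. It therefore saturates all neighbors of $x$ and $y$, so any maximal extension exposes both. This contradicts Lemma~\ref{cycle}(c).
\end{proof}

\begin{theorem}\label{structure}
Either $k=5$ and $G$ is a blow-up of $\Pi$ with classes $V_i,W_i$, or $k=7$ and $G$ is a blow-up of $C_7$ with classes $V_i$. Each component of $G-C$ is isomorphic to $K_{n,n}$ for some $n\ge1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{twins}, every vertex of $V_i$ has neighborhood $N(c_i)=V_{i-1}\cup V_{i+1}\cup W_i$. By Lemmas~\ref{cycle}(a) and~\ref{outer}, vertices of $W_i$ and $W_j$ are adjacent exactly when $j=i\pm1$. This determines all edges of $G$.

Let $M$ be a perfect matching of $G-C$. If $k\ge9$, then $M\cup\{c_2c_3,c_5c_6\}\cup\{c_8c_9,\dots,c_{k-1}c_k\}$ exposes exactly the independent set $\{c_1,c_4,c_7\}$. Next suppose that $k=7$ and some $W_i$ is nonempty, say $x\in W_1$ with $xx'\in M$. By Lemma~\ref{cycle}(a) and symmetry, we may assume that $x'\sim c_2$. Then $(M\setminus\{xx'\})\cup\{x'c_2,c_4c_5,c_7c_1\}$ exposes exactly the independent set $\{x,c_3,c_6\}$. Both cases contradict Lemma~\ref{cycle}(c), so the first assertion holds. The second follows from Lemmas~\ref{cycle}(c) and~\ref{sumner}.
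\end{proof}

\section{The Two Graph Families}

It remains to find the sizes of the classes. The answer is the following.

\begin{definition}\label{families}
All parameters below are nonnegative integers.
\begin{itemize}
\item $\mathcal H_1$ consists of the graphs $\Pi(a_1,a_2,1,a_4,1;\,b_1,b_2,b_3,b_4,b_5)$ in which $a_1$, $a_2$, $a_4+b_3$ and $a_4+b_5$ are positive and
\[
a_1+b_2=a_2+b_1,\qquad a_4+b_3+b_5=b_4+1,\qquad b_1b_5=b_2b_3=0.
\]
\item $\mathcal H_2$ consists of the graphs $\Pi(1,1,a_3,a_4,a_5;\,b_1,b_2,0,b_4,0)$ in which $a_3$ and $a_5$ are positive and
\[
b_1=b_2,\qquad a_3+a_5+b_4=a_4+1.
\]
\end{itemize}
\end{definition}

One counting argument shows that both families are equimatchable. The decomposition it uses has the shape that Favaron \cite{Favaron} found at a cut-set of size two.

\begin{proposition}\label{sufficient}
Every $G\in\mathcal H_1\cup\mathcal H_2$ is connected, non-bipartite, triangle-free and equimatchable.
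\end{proposition}
\begin{proof}
As a blow-up of $\Pi$, the graph $G$ is triangle-free. If all $a_i$ are positive, then $G$ has a $5$-cycle on which every vertex has a neighbor. Otherwise $G\in\mathcal H_1$ and $a_4=0$. Then $b_3,b_4,b_5\ge1$ and $b_1=b_2=0$, so $G$ is a blow-up of $C_7$ with no empty class. In both cases $G$ is connected and non-bipartite.

Partition $V(G)$ as follows.
\[
\begin{array}{c|cccccc}
 & \{p\} & \{q\} & X & Y & P & Q\\ \hline
\mathcal H_1 & V_3 & V_5 & V_4\cup W_3\cup W_5 & W_4 & V_2\cup W_1 & V_1\cup W_2\\
\mathcal H_2 & V_2 & V_1 & V_3\cup V_5\cup W_4 & V_4 & W_2 & W_1
\end{array}
\]
Definition~\ref{families} gives four properties. For $\mathcal H_1$, the first and third use $b_1b_5=b_2b_3=0$.
\begin{enumerate}
\item[(1)] $G-\{p,q\}$ is the disjoint union of two complete bipartite graphs, with sides $X,Y$ and $P,Q$, where $|X|=|Y|+1$ and $|P|=|Q|$. (Empty sides are allowed.)
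\item[(2)] $N(p)\subseteq X\cup P\cup\{q\}$ and $N(q)\subseteq X\cup Q\cup\{p\}$.
\item[(3)] $p$ is complete to $X$ or to $P$, and $q$ is complete to $X$ or to $Q$.
\item[(4)] $p\sim q$ or $X\subseteq N(p)\cup N(q)$.
\end{enumerate}
Consider a maximal matching of $G$. In each of the two graphs in (1), the exposed vertices lie on one side. Their number is therefore the difference between the sizes of the sides after the partners of $p$ and $q$ are deleted. By (1) and (2), this difference is at most one.

Suppose that at least three vertices are exposed. Then $p$ or $q$ is exposed, and by symmetry we may assume that $p$ is. If $q$ is also exposed, then so is a vertex of $X$, since $|X|>|Y|$. By (4), two of these three vertices are adjacent. If $q$ is saturated, then $X\cup Y$ and $P\cup Q$ each contain an exposed vertex. This forces $q$ to be matched into $Q$, and the two exposed vertices to lie in $X$ and $P$. By (3), one of them is adjacent to $p$. Both cases contradict maximality. Since $G$ has odd order, exactly one vertex is exposed.
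\end{proof}

For the other direction, let $G$, $C$, $V_i$ and $W_i$ be as in Section~3, and put $a_i=|V_i|\ge1$ and $b_i=|W_i|$. By Theorem~\ref{structure}, $G$ is a blow-up of $F$, where $F$ is $\Pi$ or a cycle $v_1v_2\dots v_7$. Let $S$ be the set of vertices of $F$ whose class contains a vertex outside $C$. Thus $v_i\notin S$ means $a_i=1$, and $w_i\notin S$ means $b_i=0$. The graph $G-C$ is a blow-up of the induced subgraph $F[S]$ with no empty class, so Theorem~\ref{structure} gives:
\begin{equation}\label{star}
\text{every component of $F[S]$ is complete bipartite and has an edge.}\tag{$*$}
\end{equation}
We need to look at only one component $K$, using the fact that its neighbors in $F-K$ lie outside $S$.

\subsection{Shortest odd cycle of length seven}

\begin{proposition}\label{seven}
If $k=7$, then $G\in\mathcal H_1$.
\end{proposition}
\begin{proof}
If $S\neq\emptyset$, then by \eqref{star} we can rotate the indices so that $v_1v_2$ or $v_4v_5v_6$ is a component of $F[S]$. So in all cases we may assume that $v_3,v_7\notin S$, that is, $a_3=a_7=1$. A perfect matching of $G-C$ then gives $a_1=a_2$ and $(a_4-1)+(a_6-1)=a_5-1$. Hence $G\cong\Pi(a_1,a_2,1,0,1;\,0,0,a_4,a_5,a_6)\in\mathcal H_1$.
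\end{proof}

\subsection{Shortest odd cycle of length five}

\begin{proposition}\label{five}
If $k=5$, then $G\in\mathcal H_1\cup\mathcal H_2$.
\end{proposition}
\begin{proof}
If $S=\emptyset$, then $G=C_5\in\mathcal H_1$. Otherwise let $K$ be a component of $\Pi[S]$. The prism is cubic and contains no $K_{2,3}$, so by \eqref{star}, $K$ is an edge, a path on three vertices, a claw or a $4$-cycle. Up to rotating and reflecting the indices, $\Pi$ has three edges, two claws, one $4$-cycle, and four such paths (the center lies on one of the two pentagons, and a spoke is used or not). All ten appear below.
\begin{center}
\begin{tabular}{l|l}
$K$ & four neighbors of $K$\\ \hline
edge $v_1v_2$; path $w_3w_4w_5$; claw centered at $w_4$ & $v_3,v_5,w_1,w_2$\\
edge $v_4w_4$; cycle $v_1v_2w_2w_1$ & $v_3,v_5,w_3,w_5$\\
path $v_2v_1w_1$; path $v_4w_4w_3$ & $v_3,v_5,w_2,w_5$\\
edge $w_1w_2$; path $v_3v_4v_5$; claw centered at $v_4$ & $v_1,v_2,w_3,w_5$
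\end{tabular}
\end{center}
In the first three rows, $a_3=a_5=1$ and $b_1b_5=b_2b_3=0$. Every edge of $G-C$ then joins $V_1\cup W_2$ to $V_2\cup W_1$, or joins $V_4\cup W_3\cup W_5$ to $W_4$. A perfect matching of $G-C$ gives
\[
(a_1-1)+b_2=(a_2-1)+b_1,\qquad (a_4-1)+b_3+b_5=b_4,
\]
so $G\in\mathcal H_1$. In the last row, $a_1=a_2=1$ and $b_3=b_5=0$. Every edge of $G-C$ then joins $W_1$ to $W_2$, or joins $V_3\cup V_5\cup W_4$ to $V_4$. Hence $b_1=b_2$ and $(a_3-1)+(a_5-1)+b_4=a_4-1$, so $G\in\mathcal H_2$.
\end{proof}

\section{The Main Theorem and Recognition}

We can now state the classification. As in \cite{BGO}, the bipartite graphs form a separate case, for which a criterion is given in \cite{Lesk}.

\begin{theorem}\label{main}
Up to isomorphism, the connected triangle-free equimatchable graphs are exactly
\begin{enumerate}
\item[(i)] the connected bipartite equimatchable graphs, and
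\item[(ii)] the members of $\mathcal H_1\cup\mathcal H_2$, which include $C_5$ and $C_7$.
\end{enumerate}
\end{theorem}
\begin{proof}
Bipartite graphs have no triangle, and the graphs in (ii) have the stated properties by Proposition~\ref{sufficient}. Conversely, a connected non-bipartite triangle-free equimatchable graph belongs to (ii) by Theorem~\ref{structure} and Propositions~\ref{seven} and~\ref{five}.
\end{proof}

\begin{remark}[Comparison with the earlier list]\label{compare}
The families of \cite{BGO} consist of blow-ups $G^*(m_1,\dots,m_{11})$, where $m_i$ is the size of the class of $u_i$, and $G^*$ is formed by the cycle $u_1u_2u_3u_4u_5$ and the edges
\[
u_1u_{10},\ u_2u_{11},\ u_3u_8,\ u_4u_7,\ u_5u_6,\ u_6u_7,\ u_7u_8,\ u_{10}u_{11},\ u_5u_9,\ u_9u_{10}.
\]
Thus $G^*-u_9$ is the prism with two edges deleted, and
\[
\Pi(a_1,\dots,a_5;\,b_1,\dots,b_5)\cong G^*(a_1,\dots,a_5,b_5,b_4,b_3,0,b_1,b_2)
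\quad\text{if } b_1b_5=b_2b_3=0.
\]
This applies to all of $\mathcal H_1\cup\mathcal H_2$, so Theorem~\ref{main} confirms that all the non-bipartite graphs in question are blow-ups of $G^*$. The multiplicities compare as follows.
\begin{enumerate}
\item The families $\mathcal F_{11},\mathcal F_{12},\mathcal F_{21},\mathcal F_{22},\mathcal G_{11},\mathcal G_{12}$ lie in $\mathcal H_1$ by direct substitution. The families $\mathcal F_4,\mathcal G_{23}$ lie in $\mathcal H_2$ after the rotation $i\mapsto i+2$ of the prism.

\item A member $G^*(1,1,r+1,s+1,1,0,n-s,n-r,0,0,0)$ of $\mathcal F_3$ with $r=s$ lies in $\mathcal H_1$ after the rotation $i\mapsto i-2$. If $r\ne s$, it is not equimatchable by Lemma~\ref{cycle}(c), because deleting the cycle $u_1\dots u_5$ leaves $K_{n+r-s,\,n+s-r}$. Interchanging the entries $n-s$ and $n-r$ repairs this family.

\item No member of $\mathcal G_{21},\mathcal G_{22},\mathcal G_{31}$ or $\mathcal G_{32}$ is equimatchable. In each of them, $u_1,\dots,u_5,u_8,u_{11}$ have nonempty classes. For the cycle $u_1\dots u_5$, the vertices $u_{11}\in W_2$ and $u_8\in W_3$ are nonadjacent, contrary to Lemma~\ref{outer}. For a direct check, take $G^*(1,1,1,1,1,1,2,1,0,1,1)\in\mathcal G_{21}$, and let $u_7'$ be the second copy of $u_7$. Both
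\[
\{u_1u_5,\ u_2u_{11},\ u_4u_7,\ u_8u_7'\}\quad\text{and}\quad
\{u_1u_2,\ u_3u_8,\ u_4u_7,\ u_6u_7',\ u_{10}u_{11}\}
\]
are maximal matchings.

\item The list is incomplete. For example, $\Pi(2,2,1,1,1;\,0,0,0,0,0)\in\mathcal H_1$ has seven vertices and ten edges. It occurs in \cite{BGO} as Figure~1(c), but the only non-bipartite graphs of order seven in the final list are $C_7$ and a member of $\mathcal F_{11}$ with eight edges.
\end{enumerate}
\end{remark}

The recognition method of \cite{BGO} works with the corrected families.

\begin{corollary}
One can decide in linear time whether a connected non-bipartite graph is triangle-free and equimatchable.
\end{corollary}
\begin{proof}
In a member of $\mathcal H_1\cup\mathcal H_2$, vertices of different classes have different neighbors on a $5$-cycle through $V_1,\dots,V_5$ or, if $a_4=0$, on a $7$-cycle through the nonempty classes. So the nonempty classes are exactly the maximal sets of twins.

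Compute the maximal sets of twins of the input graph by refining the trivial partition with each neighborhood in turn. This takes linear time (see \cite{HP}). Reject if there are more than ten sets. Otherwise try each of the boundedly many ways to identify the quotient graph with an induced subgraph of $\Pi$, and accept if the sizes satisfy Definition~\ref{families} for one of them. Correctness follows from Theorem~\ref{main}.
\end{proof}

\section{Conclusion and Open Questions}

We have classified the connected non-bipartite triangle-free equimatchable graphs in two steps. Local changes to a matching around a shortest odd cycle show that the graph is a blow-up of the prism or of $C_7$ (Theorem~\ref{structure}). A single component outside the cycle then determines the family, and a perfect matching outside the cycle gives the equations for the class sizes (Propositions~\ref{seven} and~\ref{five}).

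We leave two questions. First, Anderson et al.\ \cite{AKR} determine the connected non-bipartite triangle-free well-edge-dominated graphs by going through the list of \cite{BGO}. Their argument should be extended to the graphs that the list omits, which we have not done here. Second, the results of Dibek et al.\ \cite{Dibek} on induced odd cycles hold in the presence of triangles, whereas Lemma~\ref{twins} relies on their absence. Is there a comparably short description of all connected equimatchable graphs with an induced $C_5$ or $C_7$?

\end{document}
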